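# Pathwise uniqueness for stochastic equations with monotone jumps: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dawson and Li proved that a nonnegative stochastic equation driven by a white noise and Poisson random measures has a pathwise unique strong solution if the compensated jump coefficient is nondecreasing and the coefficients have a Yamada–Watanabe modulus of continuity. We replace the modulus by a necessary and sufficient condition. For monotone noise coefficients that are merely continuous, uniqueness can fail at only one point of the state space, and a Wiener-type test at that point decides whether it does. The test is an explicit integral for equations driven by a centred spectrally positive Lévy process. In particular, the Hölder condition of Li and Mytnik has the optimal exponent at the origin and is unnecessary everywhere else.

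## 1. Introduction and results

### 1.1 The equation

Let $W$ be a white noise on $(0,\infty)\times E$ with intensity $ds\,\pi(du)$. Let $N,N_1$ be Poisson random measures on $(0,\infty)\times U$ and $(0,\infty)\times U_1$ with intensities $ds\,\mu(du)$ and $ds\,\mu_1(du)$. The spaces are Polish, the measures are $\sigma$-finite, and the noises are independent. Following [DL], we study nonnegative càdlàg solutions of
$$
\begin{aligned}
X_t=X_0&+\int_0^t\!\!\int_E\sigma(X_{s-},u)\,W(ds,du)+\int_0^t\!\!\int_U g(X_{s-},u)\,\tilde N(ds,du)\\
&+\int_0^t b(X_s)\,ds+\int_0^t\!\!\int_{U_1}g_1(X_{s-},u)\,N_1(ds,du).
\end{aligned}\tag{1}
$$
The coefficients are Borel, $b$ is continuous, and
$$b(0)\ge0,\qquad \sigma(0,\cdot)=0,\qquad g(0,\cdot)=0,\qquad x+g_1(x,\cdot)\ge0 .$$
We often omit the variable $u$, and we write
$$\theta_r(z)=z\wedge\frac{z^2}{r},\qquad \Delta_zf(x)=f(x+z)-f(x),\qquad D_zf(x)=\Delta_zf(x)-zf'(x).$$

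We assume the following throughout. Hypothesis (H1) consists of conditions (2.a) and (2.c) of [DL].

**(H1)** We have $b(x)+\int|g_1(x)|\,d\mu_1\le \mathrm{const}\cdot(1+x)$. Moreover $b=b_1-b_2$ with $b_2$ continuous and nondecreasing, and
$$|b_1(x)-b_1(y)|+\int|g_1(x)-g_1(y)|\,d\mu_1\le\varrho_n(|x-y|),\qquad x,y\le n,$$
where $\varrho_n$ is concave and nondecreasing with $\int_{0+}dz/\varrho_n(z)=\infty$.

**(H2)** Each function $g(\cdot,u)$ is nondecreasing. For every $x$ we have $\int\theta_1(g(x))\,d\mu<\infty$ and $\lim_{y\to x}\int\theta_1(|g(y)-g(x)|)\,d\mu=0$. The map $x\mapsto\sigma(x,\cdot)$ is continuous into $L^2(\pi)$.

### 1.2 Known results

Dawson and Li [DL, Theorem 2.5], extending Fu and Li [FL], prove that (1) has a pathwise unique strong solution if, locally,
$$\int|\sigma(x)-\sigma(y)|^2d\pi+\int\theta_1(|g(x)-g(y)|)\,d\mu\le\rho(|x-y|)^2,\qquad\int_{0+}\frac{dz}{\rho(z)^2}=\infty,\tag{2}$$
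with $\rho$ nondecreasing. Their Theorem 2.2 is the corresponding comparison theorem.

The best general result I know for monotone $g$ is due to Li and Mytnik [LM]. For a term $F(X_{t-})\,dL_t$, with $L$ spectrally positive and $\alpha$-stable, $1<\alpha<2$, they require $F$ to have a modulus of continuity $\rho$ with $\int_{0+}\rho^{-\alpha/(\alpha-1)}=\infty$. Hölder continuity of order $1-1/\alpha$ is the basic example. Fournier [Fo] and Li and Pu [LP] weaken the monotonicity but keep Hölder conditions.

The proofs in [FL, DL, LM] verify the following criterion on bounded intervals $J$. Put
$$\Gamma\phi(x,y)=\tfrac12\phi''(x-y)\int|\sigma(x)-\sigma(y)|^2d\pi+\int D_{g(x)-g(y)}\phi(x-y)\,d\mu .$$

**(YW)** There are numbers $\delta_k\downarrow0$ and convex functions $\tilde\phi_k\in C^2(\mathbb R)$, with $\tilde\phi_k=0$ on $(-\infty,0]$ and $\tilde\phi_k'=1$ on $[\delta_k,\infty)$, such that $\Gamma\tilde\phi_k\to0$ uniformly on $J\times J$.

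See [DL, (2.3), (2.6), (2.7)] and the proofs of [LM, Proposition 3.3 and Theorem 4.2].

Results without a modulus are known in nondegenerate situations. They cover a nondegenerate Brownian term (Nakao [Na], Le Gall [LG], and [XZZ] with summable jumps), and stable subordinators with a positive coefficient (Ren [Re]). Non-uniqueness is known for sticky Brownian motion [Chi, KSS, Ba], for symmetric stable noise [BBC], and for one-sided stable noise with a non-Lipschitz drift [BDMZ].

### 1.3 The main theorem

Write $E=E_0\sqcup E_1$, where $\sigma(\cdot,u)$ is nondecreasing for $u\in E_0$. Either set may be empty. The next hypothesis concerns only the non-monotone part of $\sigma$ and the summable jumps.

**(H3)** Every point of $\mathbb R_+$ has a neighbourhood $J$ such that, for some $K>0$ and some nonnegative $\bar g\in L^1(\mu_1)$,
$$\int_{E_1}|\sigma(x)-\sigma(y)|^2d\pi\le K|x-y|,\qquad g_1(x,\cdot)\le\bar g,\qquad x,y\in J .$$

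No modulus of continuity is imposed on $g$, or on $\sigma$ over $E_0$.

Put $a_i(x)=\int_{E_i}\sigma(x)^2d\pi$ and $a=a_0+a_1$. For $x\ge y\ge0$ and $r>0$ let
$$Q(x,y,r)=\frac1r\int_{E_0}(\sigma(x)-\sigma(y))^2d\pi+\int\theta_r(g(x)-g(y))\,d\mu .$$
Let $V(x)=\int g(x)\,d\mu$ if $a_0(x)=0$, and $V(x)=\infty$ otherwise. The function $V$ is nondecreasing and $V(0)=0$. The *critical point* is the place where the monotone noise acquires infinite variation:
$$c=\inf\{x:V(x)=\infty\}\in[0,\infty].$$

Suppose that $c<\infty$ and $V(c)<\infty$, and put $h(x,r)=Q(c+x,c,r)$. A measure $w$ on $(0,1]$ is a *test measure* if
$$Hw(x)=\int_{[x,1]}h(x,r)\,w(dr)$$
is bounded above and bounded away from zero on $(0,1]$. Lemma 3 constructs one explicitly. Fix any test measure $w$.

**Definition.** Equation (1) is *sticky* if
$$c<\infty,\qquad a(c)=0,\qquad V(c)<b(c),\qquad w((0,1])<\infty .$$

**Theorem 1.** Assume (H1)–(H3).

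**(a)** If (1) is not sticky, then pathwise uniqueness holds and there is a strong solution from every initial value.

The comparison theorem also holds. Let $X$ solve (1). Let $Y$ solve the equation with the same noises and the same $\sigma,g$, but with $(b',g_1')$ satisfying (H1) and (H3). Suppose that $b\le b'$ and $g_1\le g_1'$, and that for each $u$ one of $x+g_1(x,u)$ and $x+g_1'(x,u)$ is nondecreasing in $x$. If $X_0\le Y_0$, then almost surely $X_t\le Y_t$ for all $t$.

**(b)** If (1) is sticky, then pathwise uniqueness fails: there are two solutions started at $c$ and driven by the same noises that differ with positive probability.

**(c)** In (a), hypothesis (H3) may be omitted near any point that has a neighbourhood satisfying (YW). If $c$ is such a point, the assumption that (1) is not sticky may also be omitted.

Part (c) makes Theorem 1 contain [DL, Theorem 2.5], as well as the results of [LM] on nonnegative solutions under (H1).

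### 1.4 Explicit criteria

Let $L\not\equiv0$ be a centred Lévy process without negative jumps. Thus $\mathbf Ee^{-\xi L_t}=e^{t\psi(\xi)}$ with
$$\psi(\xi)=\tfrac12\gamma^2\xi^2+\int_0^\infty(e^{-\xi z}-1+\xi z)\,\nu(dz),\qquad\gamma\ge0 .$$
Let $F$ be *any* continuous nondecreasing function with $F(0)=0$ and $F>0$ on $(0,\infty)$. Let $b$ be as in Section 1.1. Consider
$$dX_t=F(X_{t-})\,dL_t+b(X_t)\,dt\tag{3}$$
and the nonlinear branching equation
$$dX_t=\gamma\int_0^{F(X_{t-})}W(dt,du)+\int_0^\infty\!\!\int_0^{F(X_{t-})}z\,\tilde N(dt,dz,du)+b(X_t)\,dt,\tag{4}$$
where $W$ and $N$ have intensities $dt\,du$ and $dt\,\nu(dz)\,du$. The branching flows of [DL] correspond to $F(x)=x$ in (4).

**Corollary 2.** Pathwise uniqueness holds for (3) if and only if
$$b(0)=0\quad\text{or}\quad\int_0^1\frac{dF(r)}{rF(r)\,\psi(F(r)/r)}=\infty .$$
It holds for (4) if and only if
$$b(0)=0\quad\text{or}\quad\int_0^1\frac{dF(r)}{rF(r)^2\,\psi(1/r)}=\infty .$$
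If $\psi(\xi)=\xi^\alpha$ with $1<\alpha\le2$, the integral condition for (3) is
$$\int_0^1x^{\alpha-2}F(x)^{-\alpha}\,dx=\infty .$$
Adding a term $g_1$ that satisfies (H1) and (H3) does not change these criteria.

Here are three consequences for (3) with $\alpha$-stable noise.

- If $b(0)=0$, uniqueness holds for every such $F$, however rough.
- If $b(0)>0$ and $F(x)=x^p$, uniqueness holds if and only if $p\ge1-1/\alpha$. So the exponent in [LM, Fo] cannot be lowered.
- If $b(0)>0$ and $F(x)=x^{1-1/\alpha}(\log 1/x)^q$ near $0$, uniqueness holds if and only if $q\le1/\alpha$. The condition of [LM] requires $q\le1-1/\alpha$.

Theorem 1 does not treat non-monotone $g$, which [DL, Theorem 2.1], [Fo] and [LP] allow. In the sticky case we make no claim about uniqueness in law.

*Remark.* Proposition 2.1 of the preprint [ZX] asserts that the maximum of two solutions of an order-preserving pure-jump equation is again a solution. For constant drift this would force uniqueness, so by Corollary 2 it cannot hold in that generality. Its proof interchanges a limit with an infinite sum of jumps. We do not use it.

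**Method.** We use Le Gall's local time method [LG]. The main new tool is Proposition 6, a maximum principle showing that monotone noise of infinite variation forces a bounded occupation density. This bound replaces the modulus of continuity. For part (b) we approximate part of the drift by independent small immigrants, a device used for other equations in [Che, Hu].

## 2. Preliminaries

The function $\theta_r$ is 2-Lipschitz. It is also superadditive, because $\theta_r(z)/z$ is nondecreasing. With $G_r(x)=\int\theta_r(g(x))\,d\mu$, we therefore have for $y\le x$
$$Q(x,y,r)\le V(x),\qquad Q(x,y,r)\le\frac{a_0(x)-a_0(y)}r+G_r(x)-G_r(y).\tag{5}$$

### 2.1 Test measures

Suppose that $c<\infty$ and $V(c)<\infty$. The function $h(x,r)$ is continuous and nondecreasing in $x$, and nonincreasing in $r$. It vanishes at $x=0$. It is positive for $x>0$, since $V(c+x)=\infty>V(c)$. In particular, every test measure is finite on $[\delta,1]$ for each $\delta>0$.

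**Lemma 3.** A test measure exists.

*Proof.* Put $r_0=1$. Given $r_0>\dots>r_j>0$, let
$$H_j(x)=\sum_{i\le j}\frac{h(x,r_i)}{h(r_i,r_i)} .$$
Since $H_j(0)=0$ and $H_j(r_j)\ge1$, we can choose $r_{j+1}\in(0,r_j)$ with $H_j(r_{j+1})=1/2$.

If $r_j\downarrow r>0$, then $H_j(r_{j+1})\ge(j+1)h(r,1)/h(1,r)\to\infty$, which is impossible. So $r_j\downarrow0$. Put $w=\sum_j\delta_{r_j}/h(r_j,r_j)$. On $(r_{j+1},r_j]$ we have $Hw=H_j\in[1/2,3/2]$. ∎

Thus the last condition in the definition of stickiness can be read as $\sum_j1/h(r_j,r_j)<\infty$.

### 2.2 Local times

We use the following facts from [Pr, Section IV.7]. Itô's formula holds for $C^1$ functions with Lipschitz derivative, with any bounded Borel version of the second derivative. For a semimartingale $S$, Tanaka's formula reads
$$S_t^+=S_0^++\int_0^t1_{\{S_{s-}>0\}}dS_s+\sum_{s\le t}\chi_s+\Lambda^S_t,\qquad \chi_s=S_s^+-S_{s-}^+-1_{\{S_{s-}>0\}}\Delta S_s .$$
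Here $\Lambda^S$ is half the local time at $0$. It is continuous, nondecreasing, and carried by $\{S_-=S=0\}$. Consequently
$$\int_0^t1_{\{S_{s-}=0\}}\,dS^+_s=\Lambda_t^S+\sum_{s\le t}1_{\{S_{s-}=0\}}S_s^+.\tag{6}$$

Let $\phi_r(x)=\int_0^{x^+}(1\wedge v/r)\,dv$. Then $\phi_r''=r^{-1}1_{(0,r)}$ and
$$0\le D_z\phi_r(x)\le\theta_r(z)1_{\{x<r\}},\qquad x>0,\ z\ge0.\tag{7}$$

**Lemma 4.** Let $\mathcal J$ be an optional set of jump times of $S$. Suppose that $\chi_s=0$ on $\mathcal J$, and that the jumps outside $\mathcal J$ are locally absolutely summable. Then for every bounded stopping time $T$,
$$A^r_T:=\frac12\int_0^T\phi_r''(S_s)\,d\langle S^c\rangle_s+\sum_{s\in\mathcal J,\,s\le T}D_{\Delta S_s}\phi_r(S_{s-})\longrightarrow\Lambda_T^S$$
in probability as $r\downarrow0$. The same holds with the functions $\tilde\phi_k$ of (YW).

*Proof.* Compare Itô's formula for $\phi_r(S)$ with Tanaka's formula. We have $\phi_r(x)\to x^+$, and $\phi_r'\to1_{(0,\infty)}$ boundedly, so the stochastic integrals converge in probability. For $s\notin\mathcal J$, the term $D_{\Delta S_s}\phi_r(S_{s-})$ lies in $[0,|\Delta S_s|]$ and tends to $\chi_s$. By dominated convergence, the sum of these terms tends to $\sum_{s\le T}\chi_s$. The remaining terms are $A_T^r$ and $\Lambda^S_T$. The proof for $\tilde\phi_k$ is identical. ∎

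### 2.3 Weak solutions

Let $p\ge0$ be Lipschitz with compact support and $p(0)\le b(0)$. For $\varepsilon\in(0,1]$, let $(1_\varepsilon)$ denote the following system for a pair $(X,Y)$. Both coordinates satisfy (1) with the same noises, and with the respective additional terms
$$\varepsilon\int_0^t\!\!\int_0^{p(X_{s-})}\tilde N'(ds,du),\qquad\varepsilon\int_0^t\!\!\int_0^{p(Y_{s-})}\tilde N''(ds,du).$$
Here $N',N''$ are further independent Poisson measures with intensity $\varepsilon^{-1}ds\,du$. Let $(1_0)$ be the system without the additional terms. We use the following standard fact.

**(W)** *From each point of $\mathbb R_+^2$ and for each $\varepsilon\in[0,1]$, the system $(1_\varepsilon)$ has a weak solution. These solutions are tight in $D([0,\infty),\mathbb R_+^2)$, and every limit point as $\varepsilon\downarrow0$ is the law of a weak solution of $(1_0)$.*

Let us check the hypotheses of the usual argument. Let $\mathcal A_\varepsilon$ be the generator of the system, and let $f\in C_c^\infty(\mathbb R^2)$. By (H1) and (H2), $\mathcal A_\varepsilon f$ is continuous on $\mathbb R_+^2$. Also $\|\mathcal A_\varepsilon f-\mathcal A_0f\|_\infty=O(\varepsilon)$. The conditions at $0$ give the positive maximum principle on $\mathbb R_+^2$. Hence the martingale problem for $\mathcal A_\varepsilon$ multiplied by a compactly supported cutoff has a solution [EK, Theorem 4.5.4].

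By (H1), the expectation of $1+X+Y$, stopped on leaving any bounded set, grows at most exponentially, uniformly in $\varepsilon$ and the cutoff. This gives compact containment. The characteristics are locally bounded, so Aldous's criterion gives tightness. Continuity of $\mathcal A_\varepsilon f$ lets us pass to the limit in the stopped martingale problems, first removing the cutoff and then letting $\varepsilon\downarrow0$. Finally, a solution of the martingale problem solves the stochastic equation on an extended probability space [EM; IW, Section II.7; K1].

## 3. A bound on the occupation density

In Sections 3 and 4, $X$ solves (1), and $Y$ solves the equation with the same noises, the same $\sigma,g$, and possibly different $(b',g_1')$. Put $Z=X-Y$. Fix $t$ and $n$, and let
$$T=t\wedge\inf\{s:X_s\vee Y_s\ge n\},\qquad m_Y(A)=\mathbf E\int_0^T1_A(Y_s)\,ds .$$
Define $m_X$ in the same way. Both measures are carried by $[0,n]$ and have mass at most $t$.

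Let $S=Y+vZ$ with $v\in[0,1]$, and let $f\ge0$ be bounded and integrable. Apply Itô's formula to a convex function whose second derivative is $f$ and whose first derivative is bounded by $\|f\|_{L^1}$. The jump remainders are nonnegative, so
$$\mathbf E\int_0^Tf(S_s)\,d\langle S^c\rangle_s\le C\|f\|_{L^1(\mathbb R)},\tag{8}$$
with $C$ independent of $v$ and $f$.

**Proposition 5.** Suppose that (H3) holds near $y_0$, and that $a(y_0)>0$ or $V(y_0)=\infty$. Then $m_Y$ has a bounded density in a neighbourhood of $y_0$.

*Proof.* If $a(y_0)>0$, apply (8) with $v=0$. Otherwise $\int g(y_0)\,d\mu=\infty$, and in particular $y_0>0$. Write $m=m_Y$ and drop the primes from $b'$ and $g_1'$. Let $B$ bound $|b|+\int|g_1|\,d\mu_1$ on $[0,n]$. Let $J,K,\bar g$ be as in (H3).

The sets $\{u:g(y_0,u)>\eta\}$ have finite $\mu$-measure. By (H2), the integral of $g(y,\cdot)$ over such a set is continuous in $y$. So we can choose $U'$ with $\mu(U')<\infty$, and $\delta>0$ with $[y_0-3\delta,y_0+\delta]\subset J$, such that
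$$\int_{U'}g(y)\,d\mu\ge 56K+B+2\|\bar g\|_1+1\qquad\text{for }y\ge y_0-2\delta.\tag{9}$$
Fix
$$C>\max\{t/\delta,\ 1+tB/\delta+t\mu(U')\}.$$
We show that $m([x,y'))\le2C(y'-x)$ whenever $|y'-y_0|\le\delta$ and $x<y'$. This proves the proposition.

**Step 1: a touching point.** Fix $y'$ and put $s_0=a_1(y')/(169K)$. Define $\omega$ by $\omega(0)=0$ and
$$\omega'(r)=2-\sqrt{(r/s_0)\wedge1},$$
with $\omega'\equiv1$ if $s_0=0$. Then $\omega$ is concave and $1\le\omega'\le2$.

The function $x\mapsto m([x,y'))-C\omega(y'-x)$ is upper semicontinuous on $(-\infty,y']$. It vanishes at $y'$ and tends to $-\infty$ at $-\infty$. It suffices to show that it is never positive.

Suppose otherwise. Then it has a positive maximum at some $y<y'$. Put $\ell=y'-y$ and $M=C\omega'(\ell)\ge C$. Since $C\ell\le t$, we have $\ell\le\delta$, so (9) applies to $y$. Maximality and the concavity of $\omega$ give
$$m([x,y))\le M(y-x)\quad(x<y),\qquad m([y,x))\ge M(x-y)\quad(y<x\le y').$$
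By the layer-cake formula, for $q\ge0$,
$$
\begin{aligned}
\int_{(-\infty,y)}q\,dm&\le M\int_{-\infty}^yq\,dx&&\text{if $q$ is nondecreasing,}\\
\int_{[y,y')}q\,dm&\ge M\int_y^{y'}q\,dx&&\text{if $q$ is nonincreasing.}
\end{aligned}\tag{10}
$$

**Step 2: a test function.** Let
$$k(x)=2\ell^{-2}(y'-x)1_{[y,y')}(x),\qquad f(x)=\int_{-\infty}^xk,\qquad P=\int k\,dm .$$
Then $f$ increases from $0$ to $1$, and $P\ge M\ge C$ by (10). Write
$$\mathcal Af=\tfrac12af''+bf'+\int D_gf\,d\mu+\int\Delta_{g_1}f\,d\mu_1,$$
using right derivatives. We claim that
$$-1\le\frac{Ma(y)}\ell+\int\mathcal Af\,dm.\tag{11}$$

To smooth the corner of $f$ at $y$, let $e_\eta$ vanish at $-\infty$ and have derivative $2(x-y+\eta)/(\ell\eta)$ on $[y-\eta,y)$ and $0$ elsewhere. Then $f+e_\eta$ has a Lipschitz derivative and takes values in $[0,1+\eta/\ell]$. Itô's formula gives
$$\int\mathcal A(f+e_\eta)\,dm\ge-1-\eta/\ell .$$
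We estimate the four terms of $\int\mathcal Ae_\eta\,dm$ as $\eta\downarrow0$.

- The diffusion term is at most $(M/\ell)\sup_{[y-\eta,y]}a$, which tends to $Ma(y)/\ell$.
- The drift term is at most $2BM\eta/\ell$.
- We have $|\Delta_{g_1}e_\eta|\le(2|g_1|\wedge\eta)/\ell$, so the $g_1$-term tends to $0$ by dominated convergence.
- Fix $u$ and put $z=g(y,u)$. The function $D_{g(x,u)}e_\eta(x)$ vanishes outside $(y-\eta-z,y)$. On that interval $g(x,u)\le z$, so it is at most $\ell^{-1}\min(z^2/\eta,\eta)$. Its $m$-integral is therefore at most $(2M/\ell)(z^2\wedge\eta z)$. The $\mu$-integral of this bound tends to $0$.

This proves (11). We now bound its right side.

**Step 3: the monotone jumps.** For $z\ge0$,
$$
D_zf(x)=\begin{cases}f(x+z),&x<y,\\[2pt] -2\ell^{-2}\displaystyle\int_0^z v\wedge(y'-x)^+\,dv,&x\ge y.\end{cases}
$$
This is nondecreasing in $z$ if $x<y$, and nonincreasing in $z$ if $x\ge y$. Since $g$ is monotone, we may freeze it at $y$:
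$$D_{g(x,u)}f(x)\le D_{g(y,u)}f(x)\qquad\text{for all }x\ge0 .$$

As a function of $x$, $D_zf$ is nonnegative and nondecreasing on $(-\infty,y)$. On $[y,\infty)$, the function $-D_zf$ is nonnegative and nonincreasing, and it vanishes beyond $y'$. Hence (10) gives
$$\int D_zf\,dm\le M\int_{\mathbb R}D_zf\,dx=M(z-z)=0 .$$
Since $0\le f\le 1$, we also have $\int D_zf\,dm\le t-zP$. Use the first bound for $u\notin U'$ and the second for $u\in U'$:
$$\int m(dx)\int D_{g(x,u)}f(x)\,\mu(du)\le t\mu(U')-P\int_{U'}g(y)\,d\mu.\tag{12}$$
Fubini's theorem applies because $\int|D_zf|\,dm\le\mathrm{const}\cdot\theta_\ell(z)$, by the formula for $D_zf$ and (10).

**Step 4: the drift and the summable jumps.** The drift contributes at most $BP$. For the $g_1$-term,
$$
\Delta_{g_1(x,u)}f(x)\le\begin{cases}k(x)\,\bar g(u),&x\ge y,\\ 1_{\{x>y-\bar g(u)\}},&y-\delta\le x<y,\\ |g_1(x,u)|/\delta,&x<y-\delta.\end{cases}
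$$
So this term contributes at most $P\|\bar g\|_1+M\|\bar g\|_1+tB/\delta\le2P\|\bar g\|_1+tB/\delta$.

**Step 5: the diffusion.** The remaining part of (11) is
$$\frac{Ma(y)}\ell-\frac1{\ell^2}\int_{[y,y')}a\,dm .$$
The contribution of $a_0$ is nonpositive, because $a_0$ is nondecreasing and $m([y,y'))\ge M\ell$.

For $a_1$, put $\hat a=a_1/K$. By (H3), $|\sqrt{\hat a(x)}-\sqrt{\hat a(x')}|\le\sqrt{|x-x'|}$ on $J$. Hence $\hat a(y)-\inf_{[y,y']}\hat a\le2\sqrt{\hat a(y)\ell}$. Since $m([y,y'))\ge C\omega(\ell)$ and $\omega(\ell)\le2\ell$, the contribution of $a_1$ is at most
$$\frac{CK}\ell\Big[4\sqrt{\hat a(y)\ell}-\hat a(y)\Big(\frac{\omega(\ell)}\ell-\omega'(\ell)\Big)\Big].$$
Recall that $\sqrt{\hat a(y')}=13\sqrt{s_0}$.

- If $\ell\le s_0$, then $\sqrt{\hat a(y)}\ge12\sqrt{s_0}$ and $\omega(\ell)/\ell-\omega'(\ell)=\frac13\sqrt{\ell/s_0}$. The square bracket is then nonpositive.
- If $\ell>s_0$, then $\sqrt{\hat a(y)}\le14\sqrt\ell$, and the square bracket is at most $56\ell$.

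So the diffusion contributes at most $56KC\le56KP$.

Combining (9), (11), (12) and Steps 4 and 5 gives
$$-1\le t\mu(U')+tB/\delta-P .$$
Since $P\ge C$, this contradicts the choice of $C$. ∎

## 4. Proof of Theorem 1(a) and (c)

We show that $\Lambda^Z=0$. Define a measure on $\mathbb R_+$ by
$$\lambda(A)=\mathbf E\int_0^T1_A(Y_s)\,d\Lambda^Z_s .$$

### 4.1 Localization

Since $g$ is monotone, a jump of $N$ cannot decrease $Z$ when $Z_->0$, and cannot increase it when $Z_-\le0$. The jumps of $N_1$ are summable. So Lemma 4 applies to $Z$, with $\mathcal J$ the jump times coming from $N$. For a bounded, relatively open interval $I\subset\mathbb R_+$ we obtain
$$\lambda(I)\le\liminf_{r\downarrow0}\mathbf E\int_0^T1_I(Y_s)\,\Gamma\phi_r(X_s,Y_s)\,ds.\tag{13}$$

To see this, take a sequence realizing the lower limit. Along a subsequence, almost surely $A^r_{s\wedge T}\to\Lambda^Z_{s\wedge T}$ for all rational $s$, so the corresponding measures in time converge weakly. The set $\{s:Y_{s-}\in I,\ Y_s\in I\}$ is open, and it differs from $\{s:Y_s\in I\}$ by a countable set. The portmanteau theorem, Fatou's lemma and the compensation formula now give (13).

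The same inequality holds with $\tilde\phi_k$ in place of $\phi_r$. Also $\Gamma\tilde\phi_k(x,y)=0$ unless $0<x-y<\delta_k$. Therefore $\lambda$ vanishes near every point that has a neighbourhood satisfying (YW).

Now let $I$ be a small interval around a point near which (H3) holds. By (7), for $y\in I$ and small $r$,
$$\Gamma\phi_r(x,y)\le1_{\{0<x-y<r\}}\,[K+Q(x,y,r)] .$$
Since $\mathbf E\int_0^T1_{\{0<Z_s<r\}}ds\to0$, it follows that
$$\lambda(I)\le\liminf_{r\downarrow0}\mathbf E\int_0^T1_I(Y_s)1_{\{0<Z_s<r\}}\,Q(X_s,Y_s,r)\,ds.\tag{14}$$

### 4.2 Points below $c$

Near a point $y_0<c$ the function $V$ is bounded. By (5), so is $Q$ in (14). Hence $\lambda(I)=0$ for small $I$.

### 4.3 Points with $a(y_0)>0$ or $V(y_0)=\infty$

By Proposition 5, $m_Y$ has a density bounded by some $C$ near $y_0$. Let $I=(y_1,y_2)$ be an interval in that neighbourhood. Insert the second bound of (5) into (14). As $r\downarrow0$, the jump part is at most
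$$C\int_I[G_r(y+r)-G_r(y)]\,dy\le CrG_r(y_2+1)=C\int\big(rg(y_2+1)\big)\wedge g(y_2+1)^2\,d\mu\longrightarrow0 .$$
Therefore
$$\lambda(I)\le\liminf_{r\downarrow0}\mathbf E\int_0^T1_I(Y_s)1_{\{0<Z_s<r\}}\frac{a_0(X_s)-a_0(Y_s)}r\,ds.\tag{15}$$

Suppose first that $a_0\ge\eta>0$ on $I$. Here we use Le Gall's interpolation argument. If $Y_s\in I$, $Z_s>0$ and $v\in[0,1]$, then $d\langle(Y+vZ)^c\rangle_s\ge\eta\,ds$, because $\sigma$ is nonnegative and nondecreasing on $E_0$. Let $f$ be smooth and nondecreasing, with $f'$ compactly supported. By (8),
$$
\begin{aligned}
\mathbf E\int_0^T1_I(Y_s)1_{\{Z_s>0\}}\frac{f(X_s)-f(Y_s)}{Z_s}\,ds
&=\int_0^1dv\ \mathbf E\int_0^T1_I(Y_s)1_{\{Z_s>0\}}f'(Y_s+vZ_s)\,ds\\
&\le C\|f'\|_{L^1}/\eta .
\end{aligned}
$$
Apply this to mollifications of $x\mapsto a_0(x^+\wedge n)$. By Fatou's lemma, the left side is finite for $f=a_0$. Dominated convergence then shows that the right side of (15) is zero. Together with Section 4.1, this gives $\lambda(\{a_0>0\})=0$.

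In general, (15) and the density bound give
$$\lambda(I)\le C\lim_{r\downarrow0}\int_I\frac{a_0(y+r)-a_0(y)}r\,dy=C\,[a_0(y_2)-a_0(y_1)] .$$
So near $y_0$ the measure $\lambda$ is dominated by $C\,da_0$. Since $a_0$ is continuous and nondecreasing, $da_0$ is carried by $\{a_0>0\}$. Hence $\lambda$ vanishes near $y_0$.

### 4.4 The critical point

The only point not yet covered is $c$, and only when $c<\infty$, $V(c)<\infty$, $a(c)=0$, and (H3) holds near $c$. Assume this, and put $\beta=b(c)-V(c)$. Then $a_0=0$ on $[0,c]$, and $a_1(x)\le K|x-c|$ near $c$.

**Lemma 6.**

1. $\Lambda^{c-X}=\Lambda^{c-Y}=0$, and $d\Lambda_s^{X-c}=\beta\,1_{\{X_s=c\}}\,ds$.
2. $1_{\{Y_s=c\}}\,d\Lambda^Z_s\le d\Lambda_s^{X-c}$.
3. If (1) is not sticky, then $\Lambda^{X-c}=0$.

*Proof.* Let $\mathcal J$ consist of the jump times from $N$ with $X_{s-}>c$. All other jumps of $X$ are summable, because $V(c)<\infty$. So Lemma 4 applies with this $\mathcal J$ to both $X-c$ and $c-X$.

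*Part 1.* For $S=c-X$ the jump terms in $A^r$ vanish, and for small $r$,
$$A_t^r=\frac1{2r}\int_0^t1_{\{c-r<X_s<c\}}\,a_1(X_s)\,ds\le K\int_0^t1_{\{c-r<X_s<c\}}\,ds\longrightarrow0 .$$
Hence $\Lambda^{c-X}=0$. The same argument applies to $Y$.

Since $X-c=(X-c)^+-(c-X)^+$, formula (6) shows that $\Lambda^{X-c}-\Lambda^{c-X}$ is the continuous part of the finite variation process $\int1_{\{X_-=c\}}dX$. By (1), this continuous part is $\beta\int1_{\{X_s=c\}}ds$.

*Part 2.* This is a comparison of local times in the spirit of Ouknine [Ou]. The semimartingale
$$R=(X-c)^++(c-Y)^+-Z^+$$
is nonnegative, and $R_-=0$ on the predictable set $\Xi=\{X_-=Y_-=c\}$. By (6), the process $\int1_\Xi\,dR$ is nondecreasing, and therefore so is its continuous part. By (6) again, that continuous part equals
$$\int1_\Xi\,d\big(\Lambda^{X-c}+\Lambda^{c-Y}-\Lambda^Z\big).$$
Finally $1_{\{Y=c\}}d\Lambda^Z=1_\Xi\,d\Lambda^Z$, because $\Lambda^Z$ is continuous and carried by $\{Z=0\}$. Now use Part 1.

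*Part 3.* If $\beta\le0$, the claim follows from Part 1, since $\Lambda^{X-c}$ is nondecreasing. Otherwise $w$ has infinite mass, so $w((0,\delta])=\infty$ for every $\delta>0$.

For small $r$ and $0<x<r$, we have by (7) and the Lipschitz property of $\theta_r$
$$\frac{a(c+x)}{2r}+\int D_{g(c+x)}\phi_r(x)\,d\mu\le h(x,r)+K+2V(c).$$
Since $m_X((c,c+r))\to0$, Lemma 4 and Fatou's lemma give
$$\mathbf E\Lambda_T^{X-c}\le\liminf_{r\downarrow0}\int_{(0,r)}h(x,r)\,m_X(c+dx).$$
Suppose the left side is positive. Then the integral on the right is at least some $\eta>0$ for all $r$ in some interval $(0,\delta]$. Integrating against $w(dr)$ gives
$$\infty=\eta\,w((0,\delta])\le\int_{(0,1]}Hw(x)\,m_X(c+dx)\le t\sup Hw<\infty,$$
a contradiction. Since $t$ and $n$ are arbitrary, the claim follows. ∎

### 4.5 Conclusion

Under the assumptions of (a) or (c), Sections 4.1–4.4 give $\lambda=0$ for all $t$ and $n$. Hence $\Lambda^Z=0$.

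For uniqueness, let $X$ and $Y$ both solve (1), with $X_0=Y_0$. By symmetry $\Lambda^{-Z}=0$ as well. Add Tanaka's formulas for $Z$ and $-Z$, and recall that $\chi_s=0$ at the jumps of $N$. With $\tau=\inf\{s:X_s\vee Y_s\ge n\}$, hypothesis (H1) and Jensen's inequality give
$$
\begin{aligned}
\mathbf E|Z_{t\wedge\tau}|&\le\mathbf E\int_0^{t\wedge\tau}\Big[\operatorname{sgn}(Z_s)\big(b(X_s)-b(Y_s)\big)+\int|g_1(X_s)-g_1(Y_s)|\,d\mu_1\Big]ds\\
&\le\int_0^t\varrho_n\big(\mathbf E|Z_{s\wedge\tau}|\big)\,ds .
\end{aligned}
$$
Osgood's lemma gives $Z_{t\wedge\tau}=0$. Letting $n\to\infty$ proves pathwise uniqueness. Weak existence holds by (W), so strong existence follows from the Yamada–Watanabe theorem [K2].

For the comparison statement, use Tanaka's formula for $Z^+$ alone. If $Z_{s-}\le0$, the assumptions on $g_1,g_1'$ ensure that a jump of $N_1$ leaves $Z\le0$. If $Z_{s-}>0$, such a jump increases $Z^+$ by at most $|g_1(X_{s-},u)-g_1(Y_{s-},u)|$. On $\{Z_s>0\}$ we also have $b(X_s)-b'(Y_s)\le|b_1(X_s)-b_1(Y_s)|$. Therefore
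$$\mathbf EZ^+_{t\wedge\tau}\le\int_0^t\varrho_n\big(\mathbf EZ^+_{s\wedge\tau}\big)\,ds,$$
and $Z^+=0$. ∎

## 5. Proof of Theorem 1(b)

Assume that (1) is sticky, so $\beta=b(c)-V(c)>0$. Choose a Lipschitz function $p$ with compact support such that $0\le p\le\beta/2$ and $p(c)=\beta/2$, with $p(0)=0$ if $c>0$. Then $p(0)\le b(0)$.

For $\varepsilon\in(0,1/2]$, let $(X,Y)$ solve $(1_\varepsilon)$ from $(c,c)$. Put
$$T=t\wedge\inf\{s:X_s\vee Y_s\ge c+1\},\qquad m(A)=\mathbf E\int_0^T1_A(X_s)\,ds .$$
Constants $C$ below do not depend on $\varepsilon$, $t$ or $\delta$, and constants $C_\delta$ do not depend on $\varepsilon$ or $t$. We first prove that
$$\sup_\varepsilon\, m(\mathbb R_+\setminus\{c\})=o(t)\qquad\text{as }t\downarrow0.\tag{16}$$

**Step 1: time away from $c$.** Let $0<\delta\le1$. Take a smooth function with values in $[0,1]$ that vanishes at $c$ and equals $1$ outside $(c-\delta,c+\delta)$. Itô's formula up to the exit time of this interval gives $\mathbf P(\sup_{s\le t}|X_s-c|\ge\delta)\le C_\delta t$. The same holds for $Y$. Hence
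$$m(\{x:|x-c|\ge\delta\})\le C_\delta t^2,\qquad \mathbf ET\ge t-Ct^2 .$$

**Step 2: time just below $c$.** This step is trivial if $c=0$. The process $X$ solves an equation of the form (1) with drift $b-p$, where the jumps of size $\varepsilon$ are counted among the uncompensated jumps. So $\Lambda^{c-X}=0$ by Lemma 6(1).

By Tanaka's formula, $S=(c-X)^+$ is the sum of a continuous local martingale, the term $-\int1_{\{X_s<c\}}(b-p-V)(X_s)\,ds$, and its own absolutely summable jumps. Only jumps of $N_1$ can increase $S$, and each does so by at most $|g_1|$. Thus, for smooth, concave, increasing $f$ with $f(0)=0$,
$$0\le\mathbf Ef(S_T)\le-\int_{[0,c)}f'(c-x)(b-p-V)(x)\,m(dx)+t\sup_{x\le c+1}\int f(|g_1(x)|)\,d\mu_1 .$$
Taking $f(s)=s$ gives
$$\mathbf E(c-X_T)^+\le Ct.\tag{17}$$

Next take $f(s)=\delta(1-e^{-s/\delta})$. We have $b-p-V\ge\beta/4$ in a fixed left neighbourhood of $c$. Using Step 1 outside that neighbourhood, we obtain for small $\delta$
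$$m([c-\delta,c))\le C\kappa(\delta)t+Ct^2,\qquad\kappa(\delta)=\sup_{x\le c+1}\int|g_1(x)|\wedge\delta\,d\mu_1 .$$
By (H1) and Dini's theorem, $\kappa(\delta)\to0$ as $\delta\downarrow0$.

**Step 3: time just above $c$.** Let $f_r(x)=r(1-e^{-x/r})$ for $x\ge0$, and $f_r(x)=x$ for $x<0$. For $v\ge0$ we have $e^{-v}-1+v\ge e^{-1}(v\wedge v^2)$. Hence, for $0<x\le r$ and $z\ge0$,
$$\tfrac12f_r''(x)\le-\frac{e^{-2}}r,\qquad D_zf_r(x)\le-e^{-2}\theta_r(z).$$

Put $w_\delta=w((0,\delta])$, which tends to $0$ as $\delta\downarrow 0$ because $w$ is finite. For $0<\eta<\delta$ let
$$f(x)=\int_{[\eta,\delta]}f_r(x-c)\,w(dr).$$
This function is concave with Lipschitz derivative. It satisfies $0\le f'\le w_\delta$, $f(c)=0$ and $f(x)\ge-w_\delta(c-x)^+$.

Apply Itô's formula to $f(X)$. The terms with $b$ and $g_1$ contribute at most $Cw_\delta t$. By concavity, every compensated noise has a nonpositive second-order term. Keeping only the monotone noise above $c$, and using (17), we get
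$$-Cw_\delta t\le\mathbf Ef(X_T)\le Cw_\delta t-e^{-2}\int_{(0,\delta]}m(c+dx)\int_{[x\vee\eta,\delta]}h(x,r)\,w(dr).$$
Let $\eta\downarrow0$. The inner integral increases to a limit that is at least $Hw(x)-h(x,\delta)\,w((0,1])$. Since $h(x,\delta)\to0$ as $x\downarrow0$, this is at least $\frac12\inf Hw$ on some interval $(0,\delta']$ with $\delta'=\delta'(\delta)\le\delta$. Thus
$$m((c,c+\delta'])\le Cw_\delta t .$$

Steps 1–3 give $m(\mathbb R_+\setminus\{c\})\le C(\kappa(\delta)+w_\delta)t+C_\delta t^2$. Letting $t\downarrow0$ and then $\delta\downarrow0$ proves (16). The same estimate holds for $Y$.

**Step 4: the solutions separate.** Let
$$\Psi(x,y)=\phi_\varepsilon(|x-y|)-\phi_1(|x-y|),\qquad\text{so that}\quad 0\le\Psi(x,y)\le|x-y|\wedge1 .$$
The function $\phi_\varepsilon(|\cdot|)$ is convex and 1-Lipschitz. The function $\phi_1(|\cdot|)$ has bounded first and second derivatives. Hence $\mathcal A_\varepsilon\Psi\ge-C$ on $[0,c+1]^2$.

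At $(c,c)$ the drift and the common noises do not change $x-y$. Only $N'$ and $N''$ contribute, and
$$\mathcal A_\varepsilon\Psi(c,c)=\frac{2p(c)}\varepsilon\Big(\frac\varepsilon2-\frac{\varepsilon^2}2\Big)\ge\frac\beta4 .$$
By Itô's formula, Step 1 and (16),
$$\mathbf E\big[|X_T-Y_T|\wedge1\big]\ge\frac\beta4\,\mathbf ET-C\,\mathbf E\int_0^T1_{\{(X_s,Y_s)\ne(c,c)\}}\,ds\ge\frac{\beta t}4-o(t),$$
uniformly in $\varepsilon$. So we can fix $t>0$ such that
$$\mathbf E\Big[\sup_{s\le t}|X_s-Y_s|\wedge1\Big]\ge\frac{\beta t}8\qquad\text{for all }\varepsilon\in(0,1/2].\tag{18}$$

By (W), along a subsequence $\varepsilon\downarrow0$ the pair converges in law to two solutions of (1) started at $c$ and driven by the same noises. The bounded functional in (18) is continuous in the Skorokhod topology at every path whose two coordinates coincide, and it vanishes there. If the two limiting solutions were indistinguishable, the left side of (18) would therefore tend to $0$. So they differ with positive probability. ∎

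## 6. Proof of Corollary 2

For (3), take $\sigma(x)=\gamma F(x)$ and $g(x,z)=F(x)z$. For (4), take $\sigma(x,u)=\gamma1_{\{u\le F(x)\}}$ and $g(x,(z,u))=z1_{\{u\le F(x)\}}$, with $u>0$. In both cases (H1)–(H3) hold with $E_1=\emptyset$.

Suppose $L$ has finite variation. Then $c=\infty$, so uniqueness holds. Also $\psi(\xi)\le C\xi$, so both integrals dominate a multiple of $\int_0^1dF/F^2=\infty$.

Suppose $L$ has infinite variation. Then $c=0$ and $a(0)=V(0)=0$. Since $e^{-v}-1+v$ is comparable to $v\wedge v^2$,
$$h(x,r)\asymp r\,\psi(F(x)/r)\ \text{ for (3)},\qquad h(x,r)\asymp F(x)\,r\,\psi(1/r)\ \text{ for (4)}.$$
For $0\le v\le1$ we have $v^2\theta_r(z)\le\theta_r(vz)\le v\theta_r(z)$. So in both cases
$$\Big(\frac{F(x)}{F(r)}\Big)^2\le\frac{h(x,r)}{h(r,r)}\le\frac{F(x)}{F(r)},\qquad0<x\le r .$$
Put
$$w(dr)=\frac1{h(r,r)}\Big(\frac{dF(r)}{F(r)}+\delta_1(dr)\Big).$$
Then
$$\frac12\le F(x)^2\Big(\int_x^1\frac{dF}{F^3}+\frac1{F(1)^2}\Big)\le Hw(x)\le F(x)\Big(\int_x^1\frac{dF}{F^2}+\frac1{F(1)}\Big)=1 .$$
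Thus $w$ is a test measure. It is finite exactly when the corresponding integral in Corollary 2 converges, so Theorem 1 gives the two criteria. The definition of stickiness does not involve $g_1$.

Finally, if $\psi(\xi)=\xi^\alpha$, Fubini's theorem gives
$$\int_0^1\frac{r^{\alpha-1}\,dF(r)}{F(r)^{\alpha+1}}=\frac{\alpha-1}\alpha\int_0^1x^{\alpha-2}\big(F(x)^{-\alpha}-F(1)^{-\alpha}\big)\,dx .$$
Since $x^{\alpha-2}$ is integrable on $(0,1)$, this gives the stated form of the criterion. ∎
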